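# The Limits of Optimizing Gross Substitutes from Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross substitutes are the canonical set functions on which the greedy algorithm is exact. We determine how well they can be maximized under a cardinality constraint when only polynomially many sampled values are available. The optimal approximation ratio is $\Theta(\log\log n/\log n)$. Previously it was known to lie between $\tilde\Omega(n^{-1/4})$ and about $1/2$.

We also study samples that are collected in several rounds. For every fixed $r$, the optimal ratio with $r$ rounds is $\Theta\big((\log\log n/\log n)^{1/r}\big)$. A constant ratio requires $\Omega(\log\log n/\log\log\log n)$ rounds, and $O((\log\log n)^2)$ rounds suffice for a ratio of $1-\epsilon$. This is exponentially fewer than the $O(\log n)$ rounds known before.

## 1 Introduction

A seller who assembles a bundle of $k$ items rarely knows how buyers value bundles. She has a record of past bundles and their values, and must make her choice from that record.

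Balkanski, Rubinstein and Singer [3] showed that such a record can be nearly useless. Coverage functions can be learned from samples and approximately maximized with a value oracle. Yet polynomially many samples, from any distribution, do not yield even an $n^{-1/5+\epsilon}$ approximation. Those authors then asked which classes of functions can be optimized from samples. Their positive examples were additive functions, unit-demand functions and functions of bounded curvature.

Additive and unit-demand functions belong to a much richer class, the gross substitutes. With a value oracle, this class can be maximized exactly. It is therefore the natural test case.

> *How much is lost when functions that are easy to optimize exactly must be optimized from samples?*

**Optimization from samples.** Throughout, $f:2^N\to\mathbb R_{\ge0}$ is monotone, $f(\emptyset)=0$ and $|N|=n$. We write $f_S(e)=f(S+e)-f(S)$,

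$$\mathrm{OPT}(X)=\max\{f(S):S\subseteq X,\ |S|\le k\},\qquad \mathrm{OPT}=\mathrm{OPT}(N).$$

**Definition** ([3, 5]). An *$\alpha$-OPS algorithm* over a distribution $\mathcal D$ receives polynomially many pairs $(S_i,f(S_i))$, with the $S_i$ drawn independently from $\mathcal D$. It returns a set $S$ of size at most $k$ such that, with constant probability over the samples, $\mathbf E[f(S)]\ge\alpha\cdot\mathrm{OPT}$.

An *$r$-round algorithm* evaluates $f$ on $r$ batches of polynomially many sets. Each batch may depend on the values in earlier batches. Its ratio is the worst case of $\mathbf E[f(S)]/\mathrm{OPT}$.

Two features of these definitions matter below.

- An OPS algorithm is a one-round algorithm, so hardness for one round applies to every distribution.
- As in [3], the evaluated sets may have more than $k$ elements. Only the output must be feasible.

### 1.1 Optimizability and learnability

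Kelso and Crawford [12] introduced gross substitutes as a condition that guarantees market-clearing prices. We use the equivalent definition by exchanges [10].

**Definition.** A function $f$ is *gross substitutes* if, for all sets $A,B$ and every $e\in A\setminus B$, there is an $e'\in(B\setminus A)\cup\{\bot\}$ such that

$$f(A-e+e')+f(B+e-e')\ \ge\ f(A)+f(B). \tag{1}$$

Adding or removing the symbol $\bot$ leaves a set unchanged.

The class contains weighted matroid rank functions. It also contains *assignment valuations*, for which $f(S)$ is the maximum weight of a matching of $S$ into a set of slots [14].

- **Optimizability.** Gross substitutes are submodular, and greedy maximizes them exactly under a cardinality constraint (see [16]).
- **Learnability.** They cannot be PMAC-learned within a factor $n^{1/3-\epsilon}$, even in the special case of matroid ranks [1]. Learning a surrogate and optimizing it therefore gives no good guarantee.

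The closest earlier work is by Kupfer, Qian, Balkanski and Singer [13]. They obtain a $1-\epsilon$ approximation in $O(\log n)$ rounds, and show that this is essentially optimal when only feasible sets may be evaluated. When larger sets are allowed, they rule out a ratio of $1/2+\epsilon$ in one round. To our knowledge, the best one-round guarantee was the $\tilde\Omega(n^{-1/4})$ that [3] gives for all monotone submodular functions.

### 1.2 Main result

**Theorem.** *The optimal ratio for maximizing gross substitutes under a cardinality constraint from samples is $\Theta(\log\log n/\log n)$. It is attained by sampling uniformly random sets of uniformly random size. No distribution does better, even for assignment valuations.*

Unit-demand functions can be combined in two standard ways. Adding them gives coverage functions, for which [3] proves a polynomial loss. Merging them, so that each item goes to one of the functions, gives assignment valuations. By the theorem, the loss is then less than logarithmic, though still unbounded.

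**Technical overview.** The algorithm uses the statistic proposed in [3], the expected marginal contribution of an element to a random set, at every density. It selects elements with probabilities that equalize these contributions.

The analysis uses (1). An element of a solution can be replaced by an element of any set $R$, at a cost bounded by its marginal contribution to $R$. We move the optimal solution through a sequence of sparser and sparser random sets, and pay once per set.

The hard instance shows that these payments cannot be avoided. It has levels of elements that become geometrically rarer as their value increases. Each level raises the price of the valuable slots just enough to hide which elements of the next level are good.

### 1.3 Algorithms with few rounds

The same ideas determine the value of each additional round.

**Theorem.** *For every fixed $r\ge1$, the optimal ratio of an $r$-round algorithm for gross substitutes is $\Theta\big((\log\log n/\log n)^{1/r}\big)$.*

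A different algorithm gets arbitrarily close to the optimum.

**Theorem.** *For every constant $\epsilon>0$, gross substitutes admit a $1-\epsilon$ approximation in $O((\log\log n)^2)$ rounds. Any constant ratio requires $(1-o(1))\log\log n/\log\log\log n$ rounds.*

For general monotone submodular functions, a constant ratio requires $\Omega(\log n/\log\log n)$ rounds [5]. So gross substitutes need exponentially fewer rounds, and the nearly logarithmic lower bound of [13] depends on its restriction to feasible sets.

### 1.4 Paper organization

Section 2 gives the hard instances and Section 3 the matching algorithms. Section 4 treats near-optimal solutions, and Section 5 discusses other related work. Full proofs are in Appendices A–C. Appendix D states what remains open.

## 2 Impossibility for Assignment Valuations

We construct a random assignment valuation in which each element has a hidden label with $r+1$ coordinates. A round reveals only one more coordinate, and the last coordinate decides whether the element is valuable. The division into good, bad and masking elements comes from [3]. The idea of revealing one layer per round comes from [5].

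### 2.1 The construction

Fix integers $r\ge1$ and $h\ge2$ such that

$$(r+1)(6h)^r\ln(8h)\le\tfrac12\ln n. \tag{2}$$

Set

$$\beta=\lceil n^{1/4}\rceil,\qquad k=h\beta,\qquad H=h^r,\qquad \Gamma_r=(8h)^{r+1},\qquad \Gamma_{d-1}=\Gamma_d^{\,6h}\quad(d\in[r]).$$

Condition (2) says that $\Gamma_0\le\sqrt n$.

**The elements.** Each element receives a label $(a_1,\dots,a_{r+1})$. All coordinates of all labels are independent.

- For $d\le r$, the coordinate $a_d$ takes the value $j\in[h]$ with probability proportional to $\Gamma_d^{-5j}$.
- With probability $1/h$ we set $a_{r+1}=h$ and call the element *good*. Otherwise $a_{r+1}=0$.

The *height* of an element $e$ at resolution $t$ is $W_t(e)=\min(a_1,\dots,a_t)$.

**The slots.** Each slot has a *kind* and a *resolution*. Each kind $\kappa$ has a *depth* and a *profile* $\psi_\kappa$. Put $K_d=\beta\Gamma_d^3$.

| Kind | Depth | Profile $\psi(y)$ | Slots of this kind |
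|---|---|---|---|
| $(d,w)$, for $d\in[r]$, $w\in[h]$ | $d$ | $\min(d,w)-\max(0,w-y)$ | $K_d$ of resolution $d$, and $\beta$ of each resolution $1,\dots,d-1$ |
| $\star$ | $r+1$ | $y$ | $k$ of resolution $r+1$, and $\beta$ of each resolution $1,\dots,r$ |

An element $e$ has weight $\psi_\kappa(W_t(e))$ in a slot of kind $\kappa$ and resolution $t$. The value $f(S)$ is the maximum weight of a matching of a subset of $S$ into the slots. Negative weights are never useful, so $f$ is an assignment valuation.

Every profile is nondecreasing and 1-Lipschitz, and satisfies $\psi_\kappa(y)\le y$. The slots of kind $\star$ carry the optimum. The other slots have weight at most $r$ and serve as masks.

### 2.2 One round reveals one coordinate

For $d\in[r]$, let $f^{(d)}$ be obtained from $f$ by replacing every resolution $t$ with $\min(t,d)$. It depends only on the first $d$ coordinates of the labels. Since heights decrease with the resolution, $f\le f^{(d)}$.

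Let $M_d$ be the number of slots whose kind has depth at least $d$. Given a set $S$, divide it into at most $H$ *groups* according to $(a_1,\dots,a_d)$, and use the following terms.

- A group is *light* if it has at most $\beta/H$ elements, *heavy* if it has at least $K_d/(2H)$, and *medium* otherwise. Its elements are described in the same way.
- If $a_d\ge2$, the *predecessor* of the group is the group $(a_1,\dots,a_{d-1},a_d-1)$.
- An element is *perfect* if $a_{d+1}=\dots=a_{r+1}=h$.

**Definition.** The set $S$ is *$d$-typical* if both of the following hold.

1. Every heavy group contains at least $M_{d+1}$ perfect elements.
2. Every group that is not light and has $a_d\ge2$ has a predecessor with more than $M_d$ elements.

**Lemma 2.1.** *If $S$ is $d$-typical, then $f(S)=f^{(d)}(S)$.*

The proof rearranges an optimal matching for $f^{(d)}$ until only perfect elements use slots of resolution above $d$. Light groups move to the $\beta$ spare slots of the same kind. Medium groups move to masking slots, and are replaced by heavy elements.

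**Lemma 2.2.** *Fix a set $S$ and the first $d-1$ coordinates of all labels. For large $n$, the set $S$ is $d$-typical with probability at least $1-e^{-n^{1/5}}$.*

Thus $r$ rounds do not reveal which elements are good.

**Theorem 2.3.** *Let $n$ be large and let $r,h$ satisfy (2). Every $r$-round algorithm that makes at most $e^{n^{1/6}}$ evaluations has ratio at most $(2r+2)/h$ on some assignment valuation. Consequently:*

1. *for fixed $r$, the ratio is $O\big((\log\log n/\log n)^{1/r}\big)$;*
2. *a constant ratio requires $(1-o(1))\ln\ln n/\ln\ln\ln n$ rounds.*

## 3 Algorithms for OPS

From now on $f$ is an arbitrary monotone gross substitutes function. Let $F(x)$ be the expected value of $f$ on a set that contains each element $e$ independently with probability $x_e$. We use three standard facts about monotone submodular functions [6].

- $F$ is nondecreasing, and $F(cx)\ge cF(x)$ for $c\in[0,1]$.
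- If $\sum_e x_e=k$, randomized pipage rounding produces a set $S$ of size $k$ with $\mathbf E f(S)\ge F(x)$. It does not evaluate $f$.
- A uniformly random $k$-subset of $X$ has expected value at least $\frac{k}{|X|}f(X)$.

### 3.1 Replacements and expected marginal contributions

This section uses the exchange property only through the following consequence.

**Lemma 3.1.** *For all sets $T,R$ and every $e\in T\setminus R$, there is an $e'\in R\cup\{\bot\}$ with $f(T-e+e')\ge f(T)-f_R(e)$.*

Fix $X\subseteq N$ with $|X|\ge k$. Let $\mathcal D_X$ choose a uniformly random size in $\{0,\dots,|X|\}$ and then a uniformly random subset of $X$ of that size.

For $e\in X$, put $m_e(p)=\mathbf E f_R(e)$, where $R$ contains each element of $X-e$ independently with probability $p$. By submodularity, $m_e$ is nonincreasing. Put $\zeta=\mathrm{OPT}/n^3$.

**Lemma 3.2.** *From polynomially many samples of $\mathcal D_X$, one can compute continuous nonincreasing functions $\hat m_e\ge0$ with the following property. With probability at least $1-e^{-n}$, we have $|\hat m_e(p)-m_e(p)|\le\zeta$ for all $e$ and $p$.*

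### 3.2 A tight approximation by water-filling

> **Algorithm 1: WaterFill$(X)$**
>
> 1. Compute the estimates $\hat m_e$ from samples of $\mathcal D_X$.
> 2. Find $z\in[0,1]^X$ with $\sum_e z_e=k$ that maximizes $\sum_e\int_0^{z_e}\hat m_e(p)\,dp$.
> 3. Return $x=\frac12\big(z+\frac{k}{|X|}\mathbf 1\big)$.

The OPS algorithm runs WaterFill$(N)$ and rounds the result.

Define the water level $\theta=\min\{\hat m_e(z_e):z_e>0\}$. Optimality of $z$ gives

$$z_e>0\ \Rightarrow\ \hat m_e(z_e)\ge\theta,\qquad\qquad z_e<1\ \Rightarrow\ \hat m_e(z_e)\le\theta. \tag{3}$$

The next two lemmas assume that the estimates are accurate. The first shows that $x$ is good when the water level is high.

**Lemma 3.3.** $F(x)\ge\frac k2(\theta-\zeta)$.

The second shows that, when the water level is low, a moderate enlargement of $x$ contains a nearly optimal solution.

**Lemma 3.4.** *Let $\rho\ge2$, and let $J\ge1$ be an integer with $|X|\le k\rho^J$. Let $X'$ contain each $e\in X$ independently with probability $\min(1,4\rho x_e)$. Then*

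$$\mathbf E\,\mathrm{OPT}(X')\ \ge\ \mathrm{OPT}(X)-Jk(\theta+\zeta).$$

Together, the lemmas give $\mathrm{OPT}=O(J+\rho)\cdot F(x)$ whenever $\rho^J\ge n$. Both $J$ and $\rho$ can be taken to be $O(\log n/\log\log n)$. With more rounds, we apply WaterFill again to the much smaller set $X'$.

**Theorem 3.5.** *Rounding WaterFill$(N)$ is an $\Omega(\log\log n/\log n)$-OPS algorithm over $\mathcal D_N$. For every fixed $r$, there is an $r$-round algorithm with ratio $\Omega\big((\log\log n/\log n)^{1/r}\big)$.*

## 4 Near-Optimal Solutions in Few Rounds

Lemma 3.1 charges the whole marginal contribution of a discarded element. To approach the optimum, we must charge only the difference between that contribution and the contribution of its replacement. The following procedure keeps this difference below a parameter $\gamma>0$.

> **Peel$(A)$.** While $|A|>k$, do the following. Compute $\mu=\min_{e\in A}f_{A-e}(e)$. Then delete simultaneously every $e\in A$ with $f_{A-e}(e)\le\mu+\gamma$.
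>
> Return the remaining set.

**Lemma 4.1.** *Peel returns at most $k$ elements and uses at most $1+\mathrm{OPT}/(k\gamma)$ rounds.*

The set that Peel returns may be worthless, because it can delete all copies of a valuable element at once. We therefore use Peel only to test one element against a random sample, and we keep the sample.

> **Algorithm 2: Shrink$(X)$**
>
> 1. Let $R$ contain each element of $X$ independently with probability $p=\sqrt{k/|X|}$.
> 2. In parallel for all $e\in X\setminus R$, run Peel$(R+e)$.
> 3. Let $Y=\{e\in X\setminus R:\ e\in\mathrm{Peel}(R+e)\}$ and return $X'=R\cup Y$.

An element that fails its test has an almost equally good replacement in $R$.

**Lemma 4.2.** *If $|X|\ge k$, then for every outcome of $R$ we have $|X'|\ge k$ and $\mathrm{OPT}(X')\ge\mathrm{OPT}(X)-k\gamma$.*

Few elements pass the test, because a tested element is treated exactly as it would be if it had been sampled.

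**Lemma 4.3.** $\mathbf E|X'|/k\le 2\sqrt{|X|/k}-1$.

The map $c\mapsto2\sqrt c-1$ brings any $c\in[1,n]$ close to $1$ in $O(\log\log n)$ iterations. At that point a random $k$-subset of the remaining elements is nearly optimal.

**Theorem 4.4.** *For every $\epsilon\in(0,1)$, there is an algorithm with ratio $1-\epsilon$ that uses $O\big(\epsilon^{-1}(\log\log n+\epsilon^{-1})^2\big)$ rounds.*

## 5 Additional related work

**Optimization from samples.** Constant ratios are known under bounded curvature [2]. For coverage functions, they are known under assumptions on the distribution when samples also reveal the covered items [8]. Rosenfeld et al. [18] replace the global optimum by a benchmark that depends on the distribution. Qian et al. [17] revisit the role of learnability in offline optimization. Chekuri, Ueltzen and Vondrák [7] study fixed families of sets that contain a good solution for every function.

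**Adaptivity.** Balkanski and Singer [5] introduced the study of rounds for submodular maximization. A ratio of $1-1/e-\epsilon$ is achievable in $O(\log n)$ rounds; see, for example, [4]. For unweighted matroid ranks one round suffices, by the classical observation that the ranks of the prefixes of one ordering reveal a basis. Theorem 2.3 shows that this does not extend to gross substitutes.

**Sampling and filtering.** Keeping a random sample together with the elements that it fails to dominate is the method of Clarkson [9]. The counting argument in Lemma 4.3 is the sampling lemma of Gärtner and Welzl [11]. Those methods solve the problem on the sample, which would take too many rounds here. Section 4 replaces that step by peeling, which resembles the ascending auctions of [12].

# Appendix

We use two Chernoff bounds for a sum $Z$ of independent indicators with mean $\mu$:

$$\Pr[Z\le\mu/2]\le e^{-\mu/8},\qquad\qquad \Pr[Z\ge2\nu]\le e^{-\nu/3}\quad\text{for }\nu\ge\mu.$$

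## A Impossibility for Assignment Valuations

### Proof of Lemma 2.1

Call a slot *deep* if its resolution in $f$ exceeds $d$. There are at most $M_{d+1}$ deep slots. Among the optimal matchings for $f^{(d)}(S)$, choose one that minimizes

$$2\cdot\#\{\text{light elements in deep slots}\}+\#\{\text{medium elements in deep slots}\}. \tag{4}$$

We claim that (4) is zero. Suppose instead that a light or medium element $e$ occupies a deep slot $s$ of kind $\kappa$. In each case below we decrease (4) without decreasing the weight, which is a contradiction. All weights are those of $f^{(d)}$.

**Case 1: $e$ is light.** The kind $\kappa$ has depth greater than $d$, so it has $\beta$ slots of resolution $d$. In $f^{(d)}$, these slots give every element the same weight as $s$ does.

There are at most $\beta$ light elements, and one of them is in $s$. So one of these $\beta$ slots is empty or holds an element that is not light. Exchange its contents with those of $s$. The weight is unchanged and (4) decreases.

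**Case 2: $e$ is medium.** Let $y=W_d(e)\in[h]$. Consider the $K_d$ slots of kind $(d,y)$ and resolution $d$. They are not deep, and $e$ has weight $\min(d,y)$ in each. Fewer than $K_d/2$ elements of $S$ are not heavy. Hence one of these slots, say $s'$, is empty or holds a heavy element.

*Case 2a: $s'$ holds a heavy element $e'$.* Let $y'=W_d(e')$ and exchange $e$ with $e'$. The weight in $s'$ increases by $\max(0,y-y')$. The weight in $s$ decreases by at most this amount, because $\psi_\kappa$ is nondecreasing and 1-Lipschitz.

*Case 2b: $s'$ is empty and $y\le d$.* Move $e$ to $s'$. Its weight changes from $\psi_\kappa(y)\le y$ to $y$.

*Case 2c: $s'$ is empty and $y>d$.* The $d$-th coordinate of $e$ is at least $y\ge2$. By typicality, the predecessor of its group has more than $M_d$ elements. The predecessor is heavy, since $M_d\ge K_d$.

Some element $e'$ of the predecessor is unmatched, or occupies a slot whose kind has depth below $d$. It therefore contributes at most $d-1$. Also $W_d(e')\ge y-1$.

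Move $e$ to $s'$ and move $e'$ to $s$. We gain $d$ in $s'$, lose at most $1$ in $s$, and lose at most $d-1$ in the former position of $e'$. The total does not decrease.

In all three subcases a medium element leaves a deep slot, and only a heavy element enters one. This proves the claim.

Elements of the same group are interchangeable in $f^{(d)}$, and each heavy group has at least $M_{d+1}$ perfect elements. So we may permute elements within groups until every element in a deep slot is perfect.

A perfect element has $W_t=W_d$ for all $t\ge d$. The resulting matching therefore has the same weight in $f$ as in $f^{(d)}$, and $f(S)\ge f^{(d)}(S)$. The reverse inequality always holds. ∎

### Proof of Lemma 2.2

Let $\pi_d=\Pr[a_{d+1}=\dots=a_{r+1}=h]$. We first show that

$$\pi_d\ge\Gamma_d^{-1}\quad(0\le d\le r),\qquad M_{d+1}\le\beta\Gamma_d\ \text{ and }\ M_d\le\beta\Gamma_d^4\quad(d\in[r]). \tag{5}$$

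Each of $8H$, $8h$, $hr$ and $h+r$ is at most $\Gamma_r\le\Gamma_d$. To start a downward induction, note that $\pi_r=1/h$ and $M_{r+1}=\beta(h+r)$. If the first two bounds in (5) hold for some $d\ge1$, then

$$M_d\le M_{d+1}+h(K_d+r\beta)\le\beta\big(2\Gamma_d+\Gamma_d^4/8\big)\le\beta\Gamma_d^4\le\beta\Gamma_{d-1}.$$

Moreover $\Pr[a_d=h]\ge\Gamma_d^{-5h}$, so $\pi_{d-1}\ge\Gamma_d^{-1-5h}\ge\Gamma_{d-1}^{-1}$. This proves (5).

*The first condition of typicality.* Condition also on the $d$-th coordinates. The number of perfect elements in a heavy group is binomial, with mean at least

$$\frac{\pi_dK_d}{2H}\ \ge\ 4\beta\Gamma_d\ \ge\ 4M_{d+1}.$$

It is below $M_{d+1}$ with probability at most $e^{-\beta}$.

*The second condition.* Consider a group with $a_d\ge2$. Its size is binomial, with some mean $\mu$. The size of its predecessor is binomial with mean $\Gamma_d^5\mu$.

- If $\mu\le\beta/(2H)$, the group fails to be light with probability at most $e^{-\beta/(6H)}$.
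- Otherwise $\Gamma_d^5\mu\ge4\beta\Gamma_d^4\ge4M_d$. The predecessor then has at most $M_d$ elements with probability at most $e^{-\beta}$.

The total failure probability is at most $2He^{-\beta/(6H)}$. Since $H\le\Gamma_r\le\Gamma_0^{1/12}\le n^{1/24}$, we have $\beta/H\ge n^{5/24}$. The lemma follows. ∎

### Proof of Theorem 2.3

Fix the algorithm's coins. Consider an *ideal run*, in which the evaluations of round $d$ are answered with $f^{(d)}$.

In this run, the sets evaluated in round $d$ depend only on the first $d-1$ coordinates of the labels. By Lemma 2.2 and a union bound, every such set is $d$-typical, for every $d$, except with probability $e^{n^{1/6}-n^{1/5}}$. When this holds, Lemma 2.1 and induction on $d$ show that the real run coincides with the ideal run.

The output $S$ of the ideal run is independent of the coordinates $a_{r+1}$. It therefore contains at most $k/h$ good elements in expectation. In any matching of $S$:

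- slots not of kind $\star$ contribute at most $rk$;
- slots of kind $\star$ and resolution at most $r$ contribute at most $r\beta h=rk$;
- slots of resolution $r+1$ contribute at most $h$ for each good element, and nothing for the other elements.

Hence $\mathbf E f(S)\le(2r+1)k$.

By (5), the expected number of elements with label $(h,\dots,h)$ is at least $n/\Gamma_0\ge\sqrt n$. This is at least $2k$, since $h\le n^{1/24}$. Except with probability $e^{-\sqrt n/8}$, there are at least $k$ such elements, and then $\mathrm{OPT}\ge hk$.

The two exceptional events have total probability at most $1/h$ for large $n$. Thus the real run satisfies

$$\mathbf E\big[f(S)/\mathrm{OPT}\big]\le\frac{2r+2}{h}.$$

Average over the algorithm's coins, and fix labels for which the same bound holds. This proves the first statement.

For fixed $r$, condition (2) holds with $h=\lfloor c_r(\ln n/\ln\ln n)^{1/r}\rfloor$ for a small constant $c_r>0$. This gives consequence 1.

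For consequence 2, fix $\alpha,\delta\in(0,1)$ and take

$$r=\Big\lfloor(1-\delta)\frac{\ln\ln n}{\ln\ln\ln n}\Big\rfloor,\qquad h=\Big\lceil\frac{2r+3}{\alpha}\Big\rceil.$$

The logarithm of the left side of (2) is $(1+o(1))\,r\ln r\le(1-\delta+o(1))\ln\ln n$. So (2) holds for large $n$, and the ratio is below $\alpha$. ∎

An $\alpha$-OPS algorithm is a one-round algorithm with ratio $\Omega(\alpha)$. The case $r=1$ therefore gives the hardness part of the main result.

## B Algorithms for OPS

### Proof of Lemma 3.1

Apply (1) with $A=T$ and $B=R$. By monotonicity,

$$f(T-e+e')\ \ge\ f(T)+f(R)-f(R+e-e')\ \ge\ f(T)-f_R(e).\qquad∎$$

### Proof of Lemma 3.2

For $0\le s<|X|$, the expected marginal contribution of $e$ to a uniformly random $s$-subset of $X-e$ equals

$$\mathbf E\big[f(S)\ \big|\ |S|=s+1,\ e\in S\big]-\mathbf E\big[f(S)\ \big|\ |S|=s,\ e\notin S\big],$$

where $S\sim\mathcal D_X$. Each conditioning event has probability at least $1/(n(n+1))$. All values lie in $[0,n\cdot\mathrm{OPT}]$. By Hoeffding's inequality, polynomially many samples estimate all these differences within $\zeta$, except with probability $e^{-n}$.

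The number $m_e(p)$ is the average of these differences under binomial weights. Let $\tilde m_e(p)$ be the same average of the estimates, and define

$$\hat m_e(p)=\max\Big\{0,\ \min_{q\le p}\tilde m_e(q)\Big\}.$$

Since $m_e$ is nonnegative and nonincreasing, this modification keeps the error at most $\zeta$. ∎

### Proof of Lemma 3.3

Let $R$ contain each $e$ independently with probability $z_e$. Order the elements by increasing $z_e$, and expand $f(R)$ as a sum of marginal contributions in this order.

Every element that precedes $e$ is present with probability at most $z_e$. By submodularity and (3),

$$F(z)\ \ge\ \sum_e z_e\,m_e(z_e)\ \ge\ k(\theta-\zeta).$$

Finally, $F(x)\ge F(z/2)\ge F(z)/2$. ∎

### Proof of Lemma 3.4

Let $R_0,\dots,R_J$ be independent random subsets of $X$, where $R_a$ contains each element independently with probability $\rho^{-a}$. In particular, $R_0=X$. Define

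$$Q_a=\{e\in R_a:\ z_e>\rho^{-(a+1)}\}\quad(a<J),\qquad Q_J=R_J,\qquad Q=Q_0\cup\dots\cup Q_J.$$

Elements belong to $Q$ independently, and

$$\Pr[e\in Q]\ \le\ \rho^{-J}+\sum_{a:\ \rho^{-a}<\rho z_e}\rho^{-a}\ \le\ \frac k{|X|}+2\rho z_e\ \le\ 4\rho x_e.$$

We can thus couple $Q\subseteq X'$. It suffices to find a good solution inside $Q$.

We construct sets $T_0,\dots,T_J$ of size at most $k$. The set $T_a$ will be determined by $R_0,\dots,R_a$, and will satisfy

$$T_a\subseteq Q_0\cup\dots\cup Q_{a-1}\cup R_a.$$

Start with a set $T_0$ that attains $\mathrm{OPT}(X)$.

Given $T_a$ with $a<J$, let $Z=T_a\setminus(Q_0\cup\dots\cup Q_a)$. Every $e\in Z$ lies in $R_a\setminus Q_a$, so $z_e\le\rho^{-(a+1)}<1$. By (3),

$$m_e(\rho^{-(a+1)})\ \le\ \hat m_e(z_e)+\zeta\ \le\ \theta+\zeta.$$

Apply Lemma 3.1 with $R=R_{a+1}$ to the elements of $Z\setminus R_{a+1}$, one at a time. The result is a set $T_{a+1}$ with the required properties and

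$$f(T_{a+1})\ \ge\ f(T_a)-\sum_{e\in Z}f_{R_{a+1}}(e).$$

The set $Z$ is independent of $R_{a+1}$ and has at most $k$ elements. So the expected loss in this step is at most $k(\theta+\zeta)$.

After $J$ steps we have $T_J\subseteq Q$, which proves the lemma. ∎

### Proof of Theorem 3.5

Fix $r$, let $n$ be large, and set

$$J=\Big\lceil\Big(\frac{2r\ln n}{\ln\ln n}\Big)^{1/r}\Big\rceil,\qquad \rho_d=8r\,n^{1/J^d}\quad(d\in[r]).$$

Then $n^{1/J^r}\le(\ln n)^{1/(2r)}\le J$, so $\rho_r\le8rJ$.

The algorithm starts with $X_0=N$. In round $d$ it does the following.

1. Compute $x^d=\mathrm{WaterFill}(X_{d-1})$.
2. Let $X_d'$ contain each $e\in X_{d-1}$ independently with probability $\min(1,4\rho_dx^d_e)$.
3. Obtain $X_d$ from $X'_d$ by adding or removing as few elements as possible so that $k\le|X_d|\le8\rho_dk$.

It outputs the rounding of $x^d$ for a uniformly random $d\in[r]$.

We have $|X_{d-1}|\le k\rho_d^J$ in every round. For $d=1$ this holds because $\rho_1^J\ge n$. For $d>1$ it holds because $J\ge2$ gives $8\rho_{d-1}\le\rho_d^J$.

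Since $\mathbf E|X_d'|\le4\rho_dk$, step 3 removes elements with probability at most $e^{-8r}$. Lemmas 3.2–3.4 therefore give

$$\mathbf E\,\mathrm{OPT}(X_d)\ \ge\ \mathbf E\,\mathrm{OPT}(X_{d-1})-2J\,\mathbf E F(x^d)-2Jk\zeta-(e^{-8r}+e^{-n})\,\mathrm{OPT}. \tag{6}$$

The same inequality holds with $X'_d$ on the left. In the last round we also have

$$\mathbf E\,\mathrm{OPT}(X_r')\ \le\ \mathbf E f(X'_r)\ =\ \mathbf E F\big(\min(1,4\rho_rx^r)\big)\ \le\ 4\rho_r\,\mathbf E F(x^r).$$

Sum (6) over the rounds, using $X_r'$ in the last one. The error terms total at most $\mathrm{OPT}/2$, so

$$\frac{\mathrm{OPT}}2\ \le\ (2J+4\rho_r)\sum_{d=1}^r\mathbf E F(x^d).$$

The expected value of the output is therefore at least $\mathrm{OPT}/(68r^2J)$.

For $r=1$, the output is the rounding of WaterFill$(N)$. The argument then applies to every sample for which the estimates are accurate, which gives the OPS guarantee. ∎

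## C Near-Optimal Solutions in Few Rounds

We use the following standard form of the exchange property [15].

> If $f$ is gross substitutes and $|A|\le|B|$, then (1) holds with some $e'\in B\setminus A$, that is, with $e'\ne\bot$.

### Proof of Lemma 4.1

The stopping rule gives the bound on the size. Each iteration takes one round, in which we evaluate $A$ and all the sets $A-e$.

An element that survives an iteration has marginal contribution above $\mu+\gamma$. By submodularity, deleting other elements cannot reduce this contribution. Thus $\mu\ge(j-1)\gamma$ in iteration $j$.

On the other hand, while $|A|>k$, submodularity shows that every $k$-subset of $A$ has value at least $k\mu$. So $\mu\le\mathrm{OPT}/k$, and the bound follows. ∎

### Proof of Lemma 4.2

By monotonicity, some $T\subseteq X$ with exactly $k$ elements attains $\mathrm{OPT}(X)$. Suppose that $e\in T\setminus X'$. Then $e\notin R$, and Peel$(R+e)$ deletes $e$.

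Let $A$ be the current set at the start of the iteration that deletes $e$, and put $B=A-e$. Then $B\subseteq R$. Since $|A|>k$, we have $|B|\ge k=|T|$. The exchange property for $T$ and $B$ gives an $e'\in B\setminus T$ with

$$\begin{aligned}f(T-e+e')&\ge f(T)+f(A-e)-f(A-e')\\&=f(T)-f_{A-e}(e)+f_{A-e'}(e')\\&\ge f(T)-\gamma.\end{aligned}$$

The last step holds because $f_{A-e}(e)\le\mu+\gamma$ and $f_{A-e'}(e')\ge\mu$.

The new set again has $k$ elements, and one fewer of them lies outside $X'$. The exchange did not use optimality of $T$, so we may repeat it. After at most $k$ exchanges we obtain a $k$-subset of $X'$ with value at least $\mathrm{OPT}(X)-k\gamma$. ∎

### Proof of Lemma 4.3

Let $q_e=\Pr[e\in\mathrm{Peel}(R+e)]$. This event depends only on $R-e$, so it is independent of whether $e\in R$. Hence

$$\mathbf E|Y|=(1-p)\sum_eq_e,\qquad\qquad p\sum_eq_e=\mathbf E\,|\mathrm{Peel}(R)|\le k.$$

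It follows that

$$\mathbf E|X'|\ \le\ p|X|+k\Big(\frac1p-1\Big)\ =\ 2\sqrt{k|X|}-k.\qquad∎$$

### Proof of Theorem 4.4

We may assume $n\ge2$ and $\mathrm{OPT}>0$. Put $L=\lceil\log_2\log_2n\rceil+\lceil16/\epsilon\rceil$.

Suppose first that we know a number $\Lambda$ with $\mathrm{OPT}/2\le\Lambda\le\mathrm{OPT}$. Set $\gamma=\epsilon\Lambda/(2kL)$. Starting from $X_0=N$, compute $X_j=\mathrm{Shrink}(X_{j-1})$ for $j=1,\dots,L$. Return a uniformly random $k$-subset of $X_L$.

By Lemma 4.1, this uses at most $L(1+4L/\epsilon)$ rounds. By Lemma 4.2, every outcome satisfies

$$|X_L|\ge k,\qquad f(X_L)\ge\mathrm{OPT}(X_L)\ge(1-\epsilon/2)\,\mathrm{OPT}.$$

It remains to bound the size of $X_L$. Let $c_j=\mathbf E|X_j|/k\ge1$. Lemma 4.3 and Jensen's inequality give

$$c_{j+1}\le2\sqrt{c_j}-1\le c_j.$$

In particular $c_{j+1}/4\le\sqrt{c_j/4}$. Hence $c_j\le8$ once $j\ge\log_2\log_2n$.

For these $j$, write $u_j=c_j-1\le7$. Then $u_{j+1}\le2u_j/(\sqrt{1+u_j}+1)$. As long as $u_{j+1}>0$, this implies

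$$\frac1{u_{j+1}}\ \ge\ \frac1{u_j}+\frac1{2(\sqrt{1+u_j}+1)}\ \ge\ \frac1{u_j}+\frac18.$$

Thus $c_L\le1+\epsilon/2$. By Jensen's inequality, the expected value of the output is at least

$$\mathbf E\Big[\frac{k}{|X_L|}\Big]\,(1-\epsilon/2)\,\mathrm{OPT}\ \ge\ \frac{1-\epsilon/2}{1+\epsilon/2}\,\mathrm{OPT}\ \ge\ (1-\epsilon)\,\mathrm{OPT}.$$

To remove the assumption on $\Lambda$, use one round to find $v=\max_e f(\{e\})$. Then $v\le\mathrm{OPT}\le kv$. Run the procedure in parallel for $\Lambda=v,2v,\dots,2^{\lceil\log_2k\rceil}v$, and discard any run that exceeds $L(1+4L/\epsilon)$ rounds. At least one of these values of $\Lambda$ is suitable. In one final round, evaluate the outputs and return the best. ∎

## D Discussion

**Other classes.** These results answer the question of [3] for gross substitutes. They do not classify all classes that are optimizable from samples. Section 3 uses only monotonicity, submodularity and the conclusion of Lemma 3.1, so it applies to any class with those properties.

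**The exact number of rounds.** Our bounds are tight, up to constant factors, for every fixed number of rounds. For a constant ratio they leave a gap between $\log\log n/\log\log\log n$ and $(\log\log n)^2$ rounds. We also do not know whether an exactly optimal solution can be found in polylogarithmically many rounds.
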